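\documentclass[twoside]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\GH}{{\rm GH}}
\newcommand{\CCQM}{{\rm C^*CQM}}
\newcommand{\cq}{{\rm cq}}
\newcommand{\oq}{{\rm oq}}
\newcommand{\rH}{{\rm H}}
\newcommand{\sa}{{\rm sa}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

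\begin{document}

\title[Quantum Gromov completeness and compactness]
{A short proof of the $C^*$-algebraic quantum Gromov
completeness and compactness theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Li's completeness and
compactness theorems for the $C^*$-algebraic quantum Gromov-Hausdorff
distance, including the fact that this distance is a metric. The proof
compares two algebras at a time, by gluing them along finitely many
vectors. It shows that the criterion for total boundedness needs no
Leibniz condition, and it also yields Li's criterion for convergence
in continuous fields.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro:sec}

Connes observed in \cite{Connes89} that a seminorm on a $C^*$-algebra,
playing the role of the Lipschitz constant, determines a distance
between states. Rieffel developed this into the theory of compact
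quantum metric spaces \cite{Rieffel98, Rieffel00}. He defined a
quantum Gromov-Hausdorff distance between such spaces and proved for
it the analogues of Gromov's completeness and compactness theorems
\cite{Gromov81}.

Rieffel's distance does not detect the product of a $C^*$-algebra. In
\cite{Li} Li introduced a distance $\dist_{\cq}$ which does, by
comparing the graphs of multiplication on certain totally bounded
balls $\cD(A)$. His central result \cite[Theorem 4.4]{Li} says that
the spaces obeying a fixed Leibniz-type inequality form a complete
metric space, whose totally bounded subsets are described by Gromov's
conditions.

Li's proof embeds a whole family of algebras into one Banach space so
that all the balls lie in one compact set. For this he applies an
embedding theorem from \cite{LiOU} to the dual unit balls. He then
takes a Hausdorff limit of the graphs, and builds from it a product, a
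unit, an involution and a Lip-norm. The convergence is obtained for an
auxiliary distance $\dist^R_{\cq}$, and is transferred to
$\dist_{\cq}$ by estimates which also involve the order-unit distance
of \cite{LiOU} and Rieffel's distance.

These steps can all be dispensed with. The definition of $\dist_{\cq}$
asks only for linear embeddings of two algebras. Up to a small error,
a ball may be replaced by a finite net $x_1,\dots,x_N$, and then all
that matters is the seminorm
\[
\lambda\longmapsto
\Big\|\sum_j\lambda_jx_j+\sum_{j,k}\lambda_{jk}x_jx_k\Big\|
\]
on $\C^{N+N^2}$. When two such seminorms are close, an explicit
formula glues the two algebras together. Along an ultrafilter these
seminorms converge to the corresponding seminorm of the ultraproduct,
which is already a $C^*$-algebra. The Leibniz condition is used just
once, to see that the Lipschitz elements of the ultraproduct satisfy
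it too and hence form an algebra. In particular the criterion for
total boundedness holds without this condition. We rely only on
textbook facts about $C^*$-algebras and metric spaces.

The closest earlier work is that of Guido and Isola \cite{GI}, from
whom we take the idea of locating the limit inside an ultraproduct.
They treat Rieffel's distance and Kerr's matricial distance
\cite{Kerr} (see also \cite{KL}), which are defined through state
spaces. Their development includes several diagonal arguments and a
description of the dual of the limit; we need neither. The gluing
lemma is also known. It is a form of Henson's formula for the distance
between tuples in Banach spaces (see \cite{BY}, and compare
\cite{KO}), and a lemma of this kind underlies Li's own continuity
criteria \cite[Lemma 7.2]{LiOU}. Our contribution is to apply it to
finite nets and their products, so that it replaces both the
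simultaneous embedding of \cite{Li} and the duality theory of
\cite{GI}. For another distance which detects products, the dual
propinquity, Latr\'emoli\`ere has proved a compactness theorem for
classes of spaces admitting finite-dimensional approximations
\cite{Lat}.

Section~\ref{prelim:sec} collects the definitions and the facts about
covering numbers that we need. In Section~\ref{dist:sec} we prove the
gluing lemma and show that $\dist_{\cq}$ is a metric. The main result,
Theorem~\ref{main:thm}, is proved in Section~\ref{main:sec}. As a
further application of the method, Section~\ref{field:sec} derives the
continuity criterion \cite[Theorem 5.2]{Li}.

\section{Preliminaries}
\label{prelim:sec}

In this section we recall the basic facts about compact quantum metric
spaces, with their proofs.

An \emph{$\eps$-net} in a pseudometric space $X$ is a subset $Z$ such
that each point of $X$ is at distance at most $\eps$ from a point of
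$Z$. We write $\Cov(X,\eps)$ for the least number of open $\eps$-balls
covering $X$, and $\dist_{\rH}$ and $\dist_{\GH}$ for the Hausdorff
and Gromov-Hausdorff distances. Call a family of metric spaces $X$
\emph{uniform} if
\[
\sup_X\diam(X)<\infty
\quad\text{and}\quad
\sup_X\Cov(X,\eps)<\infty\ \text{ for every }\eps>0.
\]
The second condition holds exactly when, for every $\eps>0$, the
spaces have $\eps$-nets of bounded size. Throughout, $\omega$ is a
fixed free ultrafilter on $\N$.

Let $\cA$ be a $C^*$-algebra with unit $e$ and state space $S(\cA)$.
Let $L:\cA\to[0,\infty]$ be a seminorm such that
\begin{equation}\label{real:eq}
L(e)=0\quad\text{and}\quad L(a^*)=L(a)\ \text{ for all }a\in\cA.
\end{equation}
For $\mu,\nu\in S(\cA)$ put
$\rho_L(\mu,\nu)=\sup_{L(a)\le1}|\mu(a)-\nu(a)|$. Let $r_{\cA}$ be
half the diameter of $(S(\cA),\rho_L)$, and put
\begin{gather*}
A=\{a\in\cA_{\sa}:L(a)<\infty\},\qquad
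\cE(A)=\{a\in A:L(a)\le1\},\\
\cD(A)=\{a\in\cE(A):\|a\|\le r_{\cA}\}.
\end{gather*}

\begin{definition}[{\cite{Rieffel00}, \cite[Definition 2.2]{Li}}]
If $\rho_L$ is a metric inducing the weak-$*$ topology, then $L$ is a
\emph{Lip-norm} and $(\cA,L)$ is a \emph{$C^*$-algebraic compact
quantum metric space}.
\end{definition}

For $a\in\cA_{\sa}$ the number
$\|a\|^{\sim}:=\min_{\lambda\in\R}\|a-\lambda e\|$ is half the
diameter of the spectrum of $a$. So for any $c\ge\|a\|$,
\begin{equation}\label{osc:eq}
2\|a\|^{\sim}=\max_{\mu,\nu\in S(\cA)}|\mu(a)-\nu(a)|
=\|ce+a\|+\|ce-a\|-2c.
\end{equation}
The supremum defining $\rho_L$ may be taken over $\cE(A)$, since by
(\ref{real:eq}) we can replace $a$ by the real part of a unimodular
multiple of $a$. Hence, whether or not $L$ is a Lip-norm,
\begin{equation}\label{radius:eq}
r_{\cA}=\sup_{a\in\cE(A)}\|a\|^{\sim}
\qquad\text{and}\qquad \cE(A)=\cD(A)+\R e.
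\end{equation}
Thus the suprema giving $\rho_L$ and $r_{\cA}$ may even be taken over
$\cD(A)$. If $r_{\cA}<\infty$, then $\pm r_{\cA}e\in\cD(A)$, so that
$\cD(A)$ and $S(\cA)$ have the same diameter.

Part (1) of the next proposition is Rieffel's criterion
\cite{Rieffel98}. For part (2) compare \cite[Lemma 5.4]{LiOU}. Both
come from the usual Arzel\`a-Ascoli argument.

\begin{proposition}\label{dual:prop}
(1) A seminorm $L$ satisfying (\ref{real:eq}) is a Lip-norm if and
only if $A$ is dense in $\cA_{\sa}$, $r_{\cA}<\infty$, and $\cD(A)$ is
totally bounded.

(2) For any family of $C^*$-algebraic compact quantum metric spaces,
the state spaces form a uniform family if and only if the balls
$\cD(A)$ do.
\end{proposition}

\begin{proof}
Suppose $r_{\cA}\le R<\infty$. Let $P$ and $Q$ be the spaces $\cD(A)$
and $S(\cA)$, in either order. Their pairing $\langle p,q\rangle$
takes values in $[-R,R]$, and the distance on each of them is the
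supremum distance between functions on the other. So if
$p_1,\dots,p_N$ is an $\eps$-net in $P$, then
\begin{equation}\label{dual:eq}
\dist(q,q')\le2\eps+\max_j|\langle p_j,q\rangle-\langle p_j,q'\rangle|
\qquad(q,q'\in Q).
\end{equation}
Cut $[-R,R]^N$ into at most $(1+2R/\eps)^N$ cubes of side at most
$\eps$. For each cube choose, if possible, one $q$ with
$(\langle p_j,q\rangle)_j$ in that cube. By (\ref{dual:eq}) the chosen
points form a $3\eps$-net in $Q$. This proves (2).

It also shows that $\cD(A)$ is totally bounded when $L$ is a Lip-norm,
since $(S(\cA),\rho_L)$ is then compact. In that case $A$ is dense as
well. Otherwise some nonzero bounded functional on $\cA_{\sa}$
vanishes on $A$, and in particular on $e$. By the Jordan decomposition
it is a multiple of $\mu-\nu$ for distinct states $\mu,\nu$, and
$\rho_L(\mu,\nu)=0$, a contradiction.

Conversely, assume the three conditions in (1). Then $\rho_L$ is a
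metric, and (\ref{dual:eq}) with $P=\cD(A)$ shows that the identity
map of $S(\cA)$ is continuous from the weak-$*$ topology to the
topology of $\rho_L$. By compactness it is a homeomorphism.
\end{proof}

The \emph{closure} of a Lip-norm $L$ is
$L^c(a)=\inf\{\liminf_nL(a_n):a_n\to a\}$. An \emph{isometry} from
$(\cA,L_{\cA})$ to $(\cB,L_{\cB})$ is a $*$-isomorphism
$\varphi:\cA\to\cB$ with $L^c_{\cB}\circ\varphi=L^c_{\cA}$ on
$\cA_{\sa}$ \cite[Definition 3.14]{Li}. The set of isometry classes is
denoted by $\CCQM$.

\begin{lemma}\label{isometry:lemma}
A $*$-isomorphism $\varphi:\cA\to\cB$ is an isometry if and only if it
maps $\overline{\cD(A)}$ onto $\overline{\cD(B)}$.
\end{lemma}

\begin{proof}
Taking real parts and rescaling, we see that
$\{a\in\cA_{\sa}:L^c_{\cA}(a)\le1\}=\overline{\cE(A)}$. So $\varphi$
is an isometry exactly when it maps $\overline{\cE(A)}$ onto
$\overline{\cE(B)}$. Now the two closed sets determine each other.
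Indeed $\overline{\cE(A)}=\overline{\cD(A)}+\R e$, by
(\ref{radius:eq}) and the compactness of $\overline{\cD(A)}$. In the
other direction, $\overline{\cE(A)}$ determines $r_{\cA}$ by
(\ref{radius:eq}), and rescaling gives
$\overline{\cD(A)}=\{a\in\overline{\cE(A)}:\|a\|\le r_{\cA}\}$.
\end{proof}

\section{The $C^*$-algebraic quantum distance}
\label{dist:sec}

In this section we recall Li's distance, prove the gluing lemma, and
show that the distance is a metric. Normed spaces are complex unless
we say otherwise. A normed space \emph{contains} another if a linear
isometric embedding has been chosen.

\begin{definition}\label{dist:def}
For a nonempty bounded subset $X$ of a $C^*$-algebra $\cA$, put
$X^m=\{(x,x',xx'):x,x'\in X\}$. Given another such subset
$Y\subseteq\cB$, put
\[
d(X,Y)=\inf_V\dist_{\rH}(X^m,Y^m).
\]
Here $V$ runs over the normed spaces containing $\cA$ and $\cB$, and
the Hausdorff distance is taken in $V\oplus V\oplus V$ with the
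maximum norm. The \emph{$C^*$-algebraic quantum Gromov-Hausdorff
distance} \cite[Definition 3.3]{Li} is
\[
\dist_{\cq}(\cA,\cB)=d(\cD(A),\cD(B)).
\]
\end{definition}

Projecting to the first coordinate gives, in every such $V$,
\begin{equation}\label{lower:eq}
\dist_{\rH}(X,Y)\le\dist_{\rH}(X^m,Y^m).
\end{equation}
If $X$ and $Z$ lie in the same algebra and are bounded in norm by $R$,
then the inequality $\|xx'-zz'\|\le R\|x-z\|+R\|x'-z'\|$ gives
\begin{equation}\label{upper:eq}
d(X,Z)\le\dist_{\rH}(X^m,Z^m)\le(1+2R)\,\dist_{\rH}(X,Z).
\end{equation}
In particular, passing to closures changes none of these distances.

\begin{lemma}\label{glue:lemma}
Let $(u_j)_{j\in J}$ and $(w_j)_{j\in J}$ be families in normed spaces
$U$ and $W$, and let $\delta\ge0$. Suppose that
\[
\Big|\,\big\|\textstyle\sum\lambda_ju_j\big\|
-\big\|\sum\lambda_jw_j\big\|\,\Big|\le\delta\sum|\lambda_j|
\]
for every finitely supported $\lambda:J\to\C$. Then there is a normed
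space containing $U$ and $W$ in which $\|u_j-w_j\|\le\delta$ for all
$j$.
\end{lemma}

\begin{proof}
Define a seminorm on $U\oplus W$ by
\[
p(u,w)=\inf_{\lambda}\Big(\big\|u-\textstyle\sum\lambda_ju_j\big\|
+\big\|w+\sum\lambda_jw_j\big\|+\delta\sum|\lambda_j|\Big).
\]
Taking $\lambda=0$ gives $p(u,0)\le\|u\|$. When $w=0$ the last two
terms add up to at least $\|\sum\lambda_ju_j\|$, so $p(u,0)=\|u\|$.
In the same way $p(0,w)=\|w\|$. Taking for $\lambda$ the $j$-th unit
vector gives $p(u_j,-w_j)\le\delta$. So $(U\oplus W)/\ker p$ is the
required space.
\end{proof}

\begin{corollary}\label{triangle:coro}
The function $d$ satisfies the triangle inequality.
\end{corollary}

\begin{proof}
Let $U$ contain $\cA$ and $\cB$, and let $W$ contain $\cB$ and $\cC$.
Apply Lemma~\ref{glue:lemma} with $\delta=0$, both families listing
the elements of $\cB$. In the resulting space the two copies of $\cB$
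coincide, and the triangle inequality for $\dist_{\rH}$ applies.
\end{proof}

\begin{corollary}\label{finite:coro}
Let $u_{t,1},\dots,u_{t,k}\in U_t$ and $w_1,\dots,w_k\in W$ be vectors
in normed spaces. Suppose that, along some filter on the set of
indices $t$,
\[
\big\|\textstyle\sum\lambda_ju_{t,j}\big\|\to
\big\|\sum\lambda_jw_j\big\|\qquad\text{for each }\lambda\in\C^k.
\]
Then there are normed spaces $V_t$ containing $U_t$ and $W$ such that
$\|u_{t,j}-w_j\|_{V_t}\to0$ for each $j$.
\end{corollary}

\begin{proof}
Eventually $\|u_{t,j}\|\le\|w_j\|+1$ for all $j$, and then the
functions $\lambda\mapsto\|\sum\lambda_ju_{t,j}\|$ have a common
Lipschitz constant. Hence they converge uniformly on the compact set
$\{\sum|\lambda_j|=1\}$. Thus Lemma~\ref{glue:lemma} applies with
constants $\delta_t\to0$.
\end{proof}

\begin{theorem}\label{metric:thm}
The distance $\dist_{\cq}$ is a metric on $\CCQM$.
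\end{theorem}

\begin{proof}
It is finite and symmetric, it satisfies the triangle inequality, and
it vanishes on isometric pairs by Lemma~\ref{isometry:lemma}. Suppose
that $\dist_{\cq}(\cA,\cB)=0$. Let $X$ and $Y$ be the compact sets
$\overline{\cD(A)}$ and $\overline{\cD(B)}$. Choose $V_n$ containing
$\cA$ and $\cB$ with $\dist_{\rH}(X^m,Y^m)<1/n$, and put
\[
G=\{(a,b)\in\cA\oplus\cB:\lim_{\omega}\|a-b\|_{V_n}=0\}.
\]
This is the kernel of a continuous seminorm, and $\|a\|=\|b\|$ on it.
So $G$ is the graph of a linear isometry $\varphi$ from a closed
subspace of $\cA$ onto a closed subspace of $\cB$.

Given $x,x'\in X$, choose $y_n,y'_n\in Y$ such that
$(y_n,y'_n,y_ny'_n)$ is within $1/n$ of $(x,x',xx')$ with respect to
$V_n$. Let $y,y'\in Y$ be the limits of $y_n,y'_n$ along $\omega$.
Then $(x,y)$, $(x',y')$ and $(xx',yy')$ belong to $G$. Hence
$\varphi(X)\subseteq Y$ and $\varphi(xx')=\varphi(x)\varphi(x')$. By
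symmetry $\varphi(X)=Y$.

If $X=\{0\}$, then both radii are zero and both algebras are $\C$.
Otherwise both radii are positive, so the sets $X$ and $Y$ of
self-adjoint elements span dense subspaces of $\cA$ and $\cB$, by
Proposition~\ref{dual:prop}(1). By linearity and continuity $\varphi$
is then a $*$-isomorphism of $\cA$ onto $\cB$. In either case the two
spaces are isometric by Lemma~\ref{isometry:lemma}.
\end{proof}

\section{The completeness and compactness theorems}
\label{main:sec}

In this section we prove the main result. Let $F:\R_+^4\to\R_+$ be
continuous and nondecreasing in each variable. Following Kerr
\cite{Kerr}, we say that $(\cA,L)$ has the \emph{$F$-Leibniz property}
if
\[
L(ab)\le F(L(a),L(b),\|a\|,\|b\|)
\]
whenever $a,b\in\cA$ and $L(a),L(b)<\infty$. Let $\CCQM_F$ be the set
of isometry classes of such spaces.

\begin{theorem}\label{main:thm}
The metric space $(\CCQM_F,\dist_{\cq})$ is complete. For every subset
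$\cS$ of $\CCQM$, and so for every subset of $\CCQM_F$, the following
are equivalent:

(1) $\cS$ is totally bounded for $\dist_{\cq}$;

(2) the state spaces $(S(\cA),\rho_L)$, for $(\cA,L)\in\cS$, form a
uniform family;

(3) the balls $\cD(A)$, for $(\cA,L)\in\cS$, form a uniform family.
\end{theorem}

Conditions (2) and (3) are the two pairs of conditions in
\cite[Theorem 4.4]{Li}, where $\cS$ is assumed to lie in $\CCQM_F$.

The \emph{ultraproduct} $\cM$ of a sequence of unital $C^*$-algebras
$\cA_n$ is the quotient of the $C^*$-algebra of bounded sequences
$(a_n)$, $a_n\in\cA_n$, by the closed ideal of those with
$\lim_\omega\|a_n\|=0$. It is a unital $C^*$-algebra, and the class
$[a_n]$ of $(a_n)$ has norm $\lim_\omega\|a_n\|$.

For the next two lemmas, let $(\cA_n,L_n)$ be $C^*$-algebraic compact
quantum metric spaces whose balls $X_n=\cD(A_n)$ form a uniform
family. Put
\[
R=\sup_nr_{\cA_n},\qquad
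X=\{[x_n]:x_n\in X_n\text{ for all }n\}\subseteq\cM.
\]

\begin{lemma}\label{conv:lemma}
The set $X$ is totally bounded, and $\lim_\omega d(X_n,X)=0$.
\end{lemma}

\begin{proof}
Let $\eps>0$. Choose $\eps$-nets $Z_n=\{z_{n,1},\dots,z_{n,N}\}$ in
$X_n$, with $N$ independent of $n$ and repetitions allowed. Put
$z_j=[z_{n,j}]$ and $Z=\{z_1,\dots,z_N\}$. If $x_n\in X_n$ for all
$n$, then
\[
\min_j\|[x_n]-z_j\|=\lim_\omega\min_j\|x_n-z_{n,j}\|\le\eps.
\]
So $Z$ is an $\eps$-net in $X$.

By the formula for the norm of $\cM$, Corollary~\ref{finite:coro}
applies along $\omega$ to the $N+N^2$ vectors
$z_{n,j},\,z_{n,j}z_{n,k}$ in $\cA_n$ and $z_j,\,z_jz_k$ in $\cM$.
Hence $\lim_\omega d(Z_n,Z)=0$. Now (\ref{upper:eq}) and the triangle
inequality give $\lim_\omega d(X_n,X)\le2(1+2R)\eps$.
\end{proof}

\begin{lemma}\label{limit:lemma}
Suppose that every $(\cA_n,L_n)$ has the $F$-Leibniz property. Then
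some unital $C^*$-subalgebra $\cB$ of $\cM$ carries a Lip-norm $L$
with the $F$-Leibniz property for which $X$ is a dense subset of
$\cD(B)$.
\end{lemma}

\begin{proof}
Define a seminorm $L:\cM\to[0,\infty]$ by
\begin{equation}\label{limit:eq}
L(b)=\inf\{\lim_\omega L_n(b_n):b=[b_n]\}.
\end{equation}
It satisfies (\ref{real:eq}). Let $a=[a_n]$ and $b=[b_n]$, with
$\alpha=\lim_\omega L_n(a_n)$ and $\beta=\lim_\omega L_n(b_n)$ finite.
Since $F$ is continuous,
\[
L(ab)\le\lim_\omega L_n(a_nb_n)\le F(\alpha,\beta,\|a\|,\|b\|).
\]
Letting $\alpha\to L(a)$ and $\beta\to L(b)$, we obtain the
$F$-Leibniz inequality for $L$. So $\{L<\infty\}$ is a unital
$*$-subalgebra of $\cM$. Let $\cB$ be its closure, equipped with the
restriction of $L$. Then $B$ is dense in $\cB_{\sa}$.

If $b\in B$ and $L(b)<1$, then
\begin{equation}\label{lift:eq}
b=[b_n]\quad\text{with }b_n\in\cE(A_n)\text{ for all }n.
\end{equation}
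To see this, take a representative with $\lim_\omega L_n(b_n)<1$, pass
to real parts, and replace by $0$ the terms with $L_n(b_n)>1$.

We claim that $r_{\cB}$ equals $r:=\lim_\omega r_{\cA_n}$. By
(\ref{osc:eq}) we have $\|[b_n]\|^{\sim}=\lim_\omega\|b_n\|^{\sim}$
for every bounded self-adjoint sequence. So (\ref{radius:eq}) and
(\ref{lift:eq}) give $r_{\cB}\le r$. For the reverse inequality choose
$x_n\in X_n$ with $\|x_n\|^{\sim}\ge r_{\cA_n}-1/n$. Then
$L([x_n])\le1$ and $\|[x_n]\|^{\sim}\ge r$.

It follows that $X\subseteq\cD(B)$. If $r=0$, both sets are $\{0\}$.
If $r>0$, let $b=sb'$ with $b'\in\cD(B)$ and $0<s<1$. Then $L(b)<1$
and $\|b\|<r$, so the representative (\ref{lift:eq}) has $b_n\in X_n$
for all $n$ in some member of $\omega$. Replacing the other terms by
$0$ shows that $b\in X$. Thus $X$ is dense in $\cD(B)$. By
Lemma~\ref{conv:lemma} and Proposition~\ref{dual:prop}(1), $L$ is a
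Lip-norm on $\cB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
The equivalence of (2) and (3) is Proposition~\ref{dual:prop}(2).

(1)$\Longrightarrow$(3). Suppose that $\dist_{\cq}(\cA,\cB)<\eps$. By
(\ref{lower:eq}) we have $\diam(\cD(A))\le\diam(\cD(B))+2\eps$, and a
finite $\eps$-net in $\cD(B)$ yields a $3\eps$-net in $\cD(A)$ with no
more points. Now let $\cB$ run over a finite $\eps/2$-net in $\cS$.

(3)$\Longrightarrow$(1). Take any sequence $(\cA_n,L_n)$ in $\cS$.
Since $\omega$ is free, Lemma~\ref{conv:lemma} gives a subsequence
along which $d(X_n,X)\to0$. This subsequence is Cauchy by
Corollary~\ref{triangle:coro}. So $\cS$ is totally bounded.

Finally, let $(\cA_n,L_n)$ be a Cauchy sequence of spaces with the
$F$-Leibniz property. Its terms form a totally bounded set, which
therefore satisfies (3). Let $(\cB,L)$ be given by
Lemma~\ref{limit:lemma}. A normed space containing $\cM$ contains
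$\cB$, and $X$ is dense in $\cD(B)$. Hence
$\dist_{\cq}(\cA_n,\cB)\le d(X_n,X)$. By Lemma~\ref{conv:lemma} a
subsequence converges to $(\cB,L)$, and so the whole sequence does.
\end{proof}

\begin{remark}
The space $\cB$ is a version of the Lip-ultraproduct of \cite{GI}.
The total boundedness of $X$ and the computation of the radius have
counterparts in \cite[Section 2]{GI}, and (\ref{limit:eq}) is the
ultrafilter form of the seminorm in \cite[Lemma 4.9]{Li}. Since $d$
does not distinguish a set from its closure, we never need to know
that $X$ is closed, that $L$ is lower semicontinuous, or that the
infimum in (\ref{limit:eq}) is attained.
\end{remark}

\section{Continuous fields}
\label{field:sec}

In this section, which is not needed for Theorem~\ref{main:thm}, we
apply Corollary~\ref{finite:coro} with a neighborhood filter in place
of $\omega$.

Let $T$ be a locally compact Hausdorff space, and let
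$(\{(\cA_t,L_t)\},\Gamma)$ be a \emph{continuous field of
$C^*$-algebraic compact quantum metric spaces} over $T$
\cite[Definition 5.1]{Li}. This means two things. First, $\Gamma$ is
the $*$-algebra of continuous sections of a continuous field of
$C^*$-algebras with fibres $\cA_t$, and it contains the unit section.
In particular $t\mapsto\|f_t\|$ is continuous for $f\in\Gamma$.
Second, for all $t_0\in T$, $a\in A_{t_0}$ and $\eps>0$ there is
$g\in\Gamma_{\sa}$ such that $\|g_{t_0}-a\|<\eps$,
$L_{t_0}(g_{t_0})<L_{t_0}(a)+\eps$, and $t\mapsto L_t(g_t)$ is upper
semicontinuous at $t_0$. Write $X_t=\cD(A_t)$ and $r_t=r_{\cA_t}$.

The \emph{order-unit distance} $\dist_{\oq}(A,B)$ of \cite{LiOU} is
the infimum, over real normed spaces containing $A$ and $B$, of
\[
\max\big(\dist_{\rH}(\cD(A),\cD(B)),\
\|r_{\cA}e_{\cA}-r_{\cB}e_{\cB}\|\big).
\]

\begin{theorem}[{\cite[Theorem 5.2]{Li}}]\label{field:thm}
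Let $t_0\in T$, and let $f_1,f_2,\ldots\in\Gamma_{\sa}$ be sections
whose values at $t_0$ form a dense subset of $X_{t_0}$. With limits
taken as $t\to t_0$, these conditions are equivalent:

(1) $\dist_{\cq}(\cA_t,\cA_{t_0})\to0$;

(2) $\dist_{\oq}(A_t,A_{t_0})\to0$;

(3) $\dist_{\GH}(X_t,X_{t_0})\to0$;

(4) for each $\eps>0$ there is $N$ such that, for all $t$ near $t_0$,
every point of $X_t$ is at distance less than $\eps$ from one of
$(f_1)_t,\dots,(f_N)_t$.
\end{theorem}

\begin{lemma}\label{section:lemma}
If $f\in\Gamma$ and $f_{t_0}\in X_{t_0}$, then $\dist(f_t,X_t)\to0$.
\end{lemma}

\begin{proof}
If $r_{t_0}=0$, then $\|f_t\|\to0$ and we are done. Otherwise consider
the sections $g\in\Gamma_{\sa}$ with $\|g_{t_0}\|<r_{t_0}$ and
$L_t(g_t)<1$ on a neighborhood of $t_0$. Applying the definition to
$sa$, for $a\in X_{t_0}$ and $0<s<1$, we see that their values at
$t_0$ are dense in $X_{t_0}$. For each such $g$, (\ref{osc:eq}) and
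(\ref{radius:eq}) give
$\liminf r_t\ge\lim\|g_t\|^{\sim}=\|g_{t_0}\|^{\sim}$. Thus
$\liminf r_t\ge r_{t_0}$, and so each such $g$ has $g_t\in X_t$ near
$t_0$. Therefore $\limsup\dist(f_t,X_t)\le\|f_{t_0}-g_{t_0}\|$, which
can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{field:thm}]
Both distances dominate $\dist_{\GH}(X_t,X_{t_0})$, so each of (1) and
(2) implies (3).

(3)$\Longrightarrow$(4). Call a set $\alpha$-separated if distinct
points of it are more than $\alpha$ apart. The largest size of an
$\alpha$-separated subset of $X_{t_0}$ takes finitely many values for
$\alpha\in[\eps/2,\eps)$. So it takes the same value $k$ at some
$\alpha<\beta<\eps$. By density, we can choose $k$ of the sections
$f_n$ whose values at $t_0$ are more than $\beta$ apart. By
Lemma~\ref{section:lemma}, for $t$ near $t_0$ their values at $t$ can
be moved by less than $\eps-\beta$ to a $\beta$-separated set of $k$
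points in $X_t$. This set is a $\beta$-net in $X_t$ as soon as
$2\,\dist_{\GH}(X_t,X_{t_0})<\beta-\alpha$. For otherwise $X_t$ would
have a $\beta$-separated set of $k+1$ points, and $X_{t_0}$ would have
an $\alpha$-separated one. This gives (4).

(4)$\Longrightarrow$(1) and (2). Given $\eps$, take $N$ as in (4) and
put $Z_t=\{(f_1)_t,\dots,(f_N)_t\}$. By (4) and
Lemma~\ref{section:lemma}, $\dist_{\rH}(Z_t,X_t)\le\eps$ on a
neighborhood of $t_0$. Since $r_t=\max_{x\in X_t}\|x\|$, it follows
that $\limsup|r_t-r_{t_0}|\le2\eps$. As $\eps$ is arbitrary,
$r_t\to r_{t_0}$. Hence Corollary~\ref{finite:coro} applies to the
vectors $(f_j)_t$, $(f_jf_k)_t$ and $r_te_{\cA_t}$, where $j,k\le N$.
In the resulting spaces $V_t$ we have
$\|r_te_{\cA_t}-r_{t_0}e_{\cA_{t_0}}\|\to0$ and
$\dist_{\rH}(Z_t^m,Z_{t_0}^m)\to0$. By (\ref{upper:eq}) with
$R=r_{t_0}+1$,
\[
\limsup\dist_{\rH}(X_t^m,X_{t_0}^m)\le2(1+2R)\eps.
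\]
This proves (1) and, in view of (\ref{lower:eq}), also (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY}
I. Ben Yaacov. Fra\"{\i}ss\'e limits of metric structures.
{\it J. Symb. Log.} {\bf 80} (2015), no. 1, 100--115.

\bibitem{Connes89}
A. Connes. Compact metric spaces, Fredholm modules, and
hyperfiniteness.
{\it Ergodic Theory Dynam. Systems} {\bf 9} (1989), no. 2, 207--220.

\bibitem{Gromov81}
M. Gromov. Groups of polynomial growth and expanding maps.
{\it Inst. Hautes \'Etudes Sci. Publ. Math.} {\bf 53} (1981), 53--73.

\bibitem{GI}
D. Guido and T. Isola. The problem of completeness for
Gromov-Hausdorff metrics on $C^*$-algebras.
{\it J. Funct. Anal.} {\bf 233} (2006), no. 1, 173--205.
arXiv:math/0502013.

\bibitem{KO}
N. J. Kalton and M. I. Ostrovskii. Distances between Banach spaces.
{\it Forum Math.} {\bf 11} (1999), no. 1, 17--48. arXiv:math/9709211.

\bibitem{Kerr}
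D. Kerr. Matricial quantum Gromov-Hausdorff distance.
{\it J. Funct. Anal.} {\bf 205} (2003), no. 1, 132--167.
arXiv:math/0207282.

\bibitem{KL}
D. Kerr and H. Li. On Gromov-Hausdorff convergence for operator metric
spaces. {\it J. Operator Theory} {\bf 62} (2009), no. 1, 83--109.
arXiv:math/0411157.

\bibitem{Lat}
F. Latr\'emoli\`ere. A compactness theorem for the dual
Gromov-Hausdorff propinquity.
{\it Indiana Univ. Math. J.} {\bf 66} (2017), no. 5, 1707--1753.
arXiv:1501.06121.

\bibitem{Li}
H. Li. $C^*$-algebraic quantum Gromov-Hausdorff distance.
arXiv:math/0312003.

\bibitem{LiOU}
H. Li. Order-unit quantum Gromov-Hausdorff distance.
{\it J. Funct. Anal.} {\bf 231} (2006), no. 2, 312--360.
arXiv:math/0312001.

\bibitem{Rieffel98}
M. A. Rieffel. Metrics on states from actions of compact groups.
{\it Doc. Math.} {\bf 3} (1998), 215--229. arXiv:math/9807084.

\bibitem{Rieffel00}
M. A. Rieffel. Gromov-Hausdorff distance for quantum metric spaces.
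{\it Mem. Amer. Math. Soc.} {\bf 168} (2004), no. 796, 1--65.
arXiv:math/0011063.

\end{thebibliography}
\end{document}
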